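# Contextual hypotheses are complete: a classification of the semantics of logic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved that four semantics of logic programs are instances of reasoning with contextual hypotheses. We prove that every semantics satisfying five structural laws is such an instance. There are exactly 196 such semantics, all obtained by chaining Martin's supporting and implicative extensors, and exactly three give every ordinary program a unique model. Without the fifth law, and with arbitrary marks, the semantics are exactly those given by hypotheses with deadlines. We also extend Martin's existence theorem for greatest foundational extensors from two markers to a necessary and sufficient criterion.

## 1. Previous results and what is new

Martin [1] marks occurrences of literals in rule bodies and lets hypotheses act only at marked occurrences. His main result is that suitable markers and hypotheses yield the Kripke–Kleene, answer-set, stable and well-founded semantics. He observes that these belong to larger families, which he leaves uninvestigated. For two particular markers he proves that every locally consistent program has a greatest foundational extensor.

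Other unifications include approximation fixpoint theory [2], level mappings [3, 4], justification theory [5, 6, 7], and the analysis of semantics by their treatment of cycles [8]. These fix a form of definition and show that known semantics have that form. Dix [9] and Brass and Dix [10] characterise particular semantics by abstract properties, and I follow their axiomatic method. In game theory, Zielonka [11] and Ohlmann [12] characterise positional winning conditions, assuming that acceptance is a property of individual paths.

To my knowledge, the following results are new.

- **Completeness (Theorems 1 and 2).** Martin's list is replaced by an exact characterisation. The laws mention neither hypotheses nor any evaluation of infinite branches.
- **Consequences (Corollary 3).** Exactly three of these semantics are single-valued on ordinary programs. Six of the fourteen underlying notions of derivability cannot be defined by any condition on the signs along individual branches.
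- **The optimal marker criterion (Theorem 4).** We determine exactly which marking rules guarantee a greatest foundational extensor.

We work with ground programs whose heads are literals. This includes Martin's first-order programs under Herbrand semantics. Non-Herbrand interpretations and disjunctive heads are not treated.

## 2. Definitions and statements

### Programs

An atom $p$ has sign $+$ and its negation has sign $-$. The complement of a literal $v$ is ${\sim}v$. Fix a nonempty set $C$ of *marks*.

A *program* $P$ on a set $V$ of literals gives each $v\in V$ a body $P_v$, built from pairs $(w,c)\in V\times C$ by conjunctions and disjunctions of sets of formulas. The empty conjunction is $\top$ and the empty disjunction is $\bot$. Two marks suffice to record one of Martin's markers. If $|C|=1$, programs are *unmarked* and we write $w$ for $(w,c)$. Martin's programs have $V={\sim}V$; any program can be padded to this form with bodies $\bot$.

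Pairs are evaluated as independent Boolean variables, and $\varphi\le\psi$ means that $\varphi$ implies $\psi$. For $X\subseteq V$, write $X\models\varphi$ if $X\times C$ satisfies $\varphi$. Put $\Phi_P(X)=\{v:X\models P_v\}$. A *partial model* is a consistent fixed point of $\Phi_P$. The *dependency graph* has an edge $v\to w$ when $w$ occurs in $P_v$.

Let ${\sim}\varphi$ be the De Morgan dual of $\varphi$, with literals complemented and marks kept. Define a program $P^*$ on ${\sim}V$, and sets $X^*$, by
$$P^*_{\sim v}={\sim}P_v,\qquad X^*={\sim}(V\setminus X).$$
Then
$$X^*\models{\sim}\varphi\iff X\not\models\varphi.\tag{1}$$
The program is *symmetric* if $P^*=P$. Ordinary logic programs are the unmarked symmetric ones, with only their positive rules written. A program with $V={\sim}V$ is *locally consistent* if no consistent set satisfies any $P_v\wedge P_{\sim v}$.

We work in one of three *universes*: the sets $V$, $C$ and all formulas are finite, or countable, or of unrestricted size.

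### The laws

A *semantics* $S$ assigns to each program a set $S(P)$ of partial models. Two-valued semantics arise by keeping the total ones. Below, $M$ is a partial model of $P$.

Say that $Q$ *reinforces* $P$ at $M$ if $P_v\le Q_v$ for $v\in M$ and $Q_v\le P_v$ for $v\notin M$.

**L1 (Reinforcement).** If $M\in S(P)$ and $Q$ reinforces $P$ at $M$, then $M\in S(Q)$.

**L2 (One reason suffices).** If $M\in S(P)$, then $P$ reinforces at $M$ some $Q$ with $M\in S(Q)$, where $Q_v$ is a conjunction of pairs for $v\in M$ and a disjunction of pairs for $v\notin M$.

**L3 (Merging duplicates).** Let a map $h$ on atoms send $V$ onto the literals of $Q$, with $Q_{h(v)}\equiv h(P_v)$ for all $v$. For every partial model $N$ of $Q$, we have $N\in S(Q)$ iff $V\cap h^{-1}(N)\in S(P)$.

**L4 (Splitting, cf. [13]).** Let $(V_\alpha)$ be a well-ordered partition of $V$ such that no body mentions a later part. Let $P^\alpha$ be the program on $V_\alpha$ in which earlier literals are replaced by their truth values in $M$. Then $M\in S(P)$ iff $M\cap V_\alpha\in S(P^\alpha)$ for all $\alpha$. The empty partition is allowed, so the empty program has the model $\varnothing$.

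Call $D\subseteq V$ *eliminable* if no infinite dependency path lies in $D$, and the following holds. Whenever a dependency path has its interior in $D$, and its endpoints lie outside $D$ and have equal signs, all its vertices have that sign. Thus $D$ is nonrecursive, and removing it cancels no double negation. Let $P/D$ be the program on $V\setminus D$ obtained by recursively substituting bodies for the members of $D$.

**L5 (Auxiliary literals; unmarked programs).** If $D$ is eliminable, then $M\in S(P)$ iff $M\setminus D\in S(P/D)$.

### Martin's extensors

A *marker* $\Omega$ is a set of occurrences in bodies. For $E\subseteq V$, let $[P+_\Omega E]$ be the least set closed under the rules when marked occurrences of members of $E$ count as true. The set $E$ is an *extensor* if $E\cup[P+_\Omega E]$ is consistent. An extensor is:

- *implicative* if $E\subseteq[P+_\Omega E]$;
- *foundational* if it is the union of a well-ordered sequence $(E_\beta)$ such that the body of each $v\in E_\beta$ holds in $[P+_\Omega E_{<\beta}]$ when marked occurrences of members of $E_{\le\beta}$ count as true;
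- *supporting* if a sequence of length one suffices.

The marker $\langle a,b\rangle$ marks occurrences of sign $a$ in the bodies of positive literals and of sign $b$ in the bodies of negative literals. Here $\cdot$ means neither sign and $\pm$ means both.

### Hypotheses with deadlines

A *system* is a program $F$ on $V$ with $V\models F_v$ for all $v$. Only the signs of its elements matter, so $V$ may be any signed set.

A *schedule* consists of ordinals $\lambda_+,\lambda_-$ and an ordinal *deadline* $d(\alpha,s,t,c)$ for all signs $s,t$, marks $c$ and $\alpha<\lambda_s$.

Let $\Sigma$ be a class of schedules. A *$\Sigma$-derivation* of $F$ partitions $V$ into well-ordered *blocks*, chooses a schedule from $\Sigma$ for each block, and gives each $v$ a *stage* $\rho(v)<\lambda_{\operatorname{sgn}v}$. A pair $(w,c)$ is *available* to $v$ if $w$ is in an earlier block, or if $w$ is in the same block and
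$$\rho(w)<d(\rho(v),\operatorname{sgn}v,\operatorname{sgn}w,c).$$
Each $F_v$ must be satisfied by the pairs available to $v$. So a literal not yet derived may be assumed in a given context, provided it is confirmed before the deadline for that context. Write $\operatorname{Der}\Sigma$ for the class of systems having a $\Sigma$-derivation.

Martin's notions are the simplest cases.

- $\mathrm{Sup}\,\Omega$ has one stage, with deadline $1$ in marked contexts and $0$ elsewhere. A block is a supporting set over the earlier blocks. With nothing marked, this is plain *firing* of rules.
- $\mathrm{Imp}\,\Omega$ has any number $\lambda$ of stages. The deadline at stage $\alpha$ is $\lambda$ in marked contexts and $\alpha$ elsewhere. A block is an implicative set over the earlier blocks.

Let $P|X$ be the program on $X$ obtained by replacing literals outside $X$ by $\bot$. For classes $\mathcal A,\mathcal B$ of systems, define
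$$S(\mathcal A,\mathcal B)(P)=\{M\text{ a partial model of }P:\ P|M\in\mathcal A,\ \ P^*|M^*\in\mathcal B\}.$$
The first condition concerns the true literals. The second concerns the unrefuted literals $M^*$, the set Martin uses as an imperative extensor.

### Results

**Theorem 1.** In the finite and unrestricted universes, a semantics satisfies L1–L4 iff it equals $S(\operatorname{Der}\Sigma,\operatorname{Der}\Sigma')$ for some classes $\Sigma,\Sigma'$ of schedules. The "if" direction also holds in the countable universe.

An infinite path has *type* $+$ if it is eventually positive, type $-$ if it is eventually negative, and type $m$ otherwise. A *pattern* is a nonempty subset of $\{+,-,m\}$ other than $\{+,-\}$. Each pattern has a *mode*:

| Pattern | Mode |
|---|---|
| $\{+\}$ | $\mathrm{Sup}\langle+,\cdot\rangle$ |
| $\{-\}$ | $\mathrm{Sup}\langle\cdot,-\rangle$ |
| $\{m\}$ | $\mathrm{Imp}\langle-,+\rangle$ |
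| $\{+,m\}$ | $\mathrm{Imp}\langle+,+\rangle$ |
| $\{-,m\}$ | $\mathrm{Imp}\langle-,-\rangle$ |
| $\{+,-,m\}$ | $\mathrm{Imp}\langle\pm,\pm\rangle$ |

For a down-set $\Delta$ of patterns under inclusion, let $\mathcal A_\Delta$ consist of the systems derivable by firing and the modes of the patterns in $\Delta$. Put $S[\Delta,\Theta]=S(\mathcal A_\Delta,\mathcal A_\Theta)$.

There are fourteen down-sets: eight contain no two-element pattern, four contain exactly one, and two contain both.

**Theorem 2.** In each of the three universes, a semantics of unmarked programs satisfies L1–L5 iff it equals $S[\Delta,\Theta]$ for down-sets $\Delta,\Theta$. The pair is unique, so there are exactly $14^2=196$ such semantics.

Let $\mathrm{Wf}=\{\{-\}\}$, let $\mathrm{St}=\{\{-\},\{m\},\{-,m\}\}$, and let $\mathrm{All}$ contain all patterns.

**Corollary 3.**

(a) On ordinary programs, $S[\varnothing,\mathrm{All}]$, $S[\mathrm{Wf},\mathrm{St}]$ and $S[\mathrm{St},\mathrm{St}]$ are the Kripke–Kleene, well-founded and partial stable semantics. The last yields stable models and answer sets.

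(b) Exactly three semantics satisfying L1–L5 give each ordinary program exactly one model: $S[\varnothing,\mathrm{All}]$, $S[\mathrm{Wf},\mathrm{St}]$, and the mirror image of the latter under exchange of signs.

(c) Call a class *branch-definable* if there is a set $W$ of sign sequences such that a system with conjunctive bodies is in the class iff all its infinite dependency paths have sign sequences in $W$. Exactly eight of the fourteen classes $\mathcal A_\Delta$ are branch-definable.

The mirror image in (b) is the maximally circular well-founded semantics of [4].

**Theorem 4.** Let $V={\sim}V$ and $R\subseteq V\times V$. Say that a marker is *within $R$* if it marks $w$ in $P_v$ only when $(v,w)\in R$. The following are equivalent.

1. Every locally consistent program on $V$ has a greatest foundational extensor for every marker within $R$.
2. The same holds for every symmetric program on $V$.
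3. There is no infinite sequence $v_0,v_1,\dots$, repetitions allowed, whose terms form a consistent set and such that $(v_i,v_{i+1})\in R$ and $({\sim}v_i,{\sim}v_{i+1})\in R$ for all $i$.

Martin proves existence for $\langle\cdot,-\rangle$ and $\langle-,-\rangle$, where not even one step of such a sequence is possible.

## 3. Reduction to classes of systems

A *graph* is a system whose bodies are conjunctions of pairs. We read a conjunct $(w,c)$ of $G_v$ as an edge $v\xrightarrow{c}w$. Write $F\le F'$ if $F_v\le F'_v$ for all $v$. A sign-preserving surjection $h$ *merges* $F$ onto $F'$ if $F'_{h(v)}\equiv h(F_v)$ for all $v$. Consider these conditions on a class $\mathcal A$ of systems.

- **A1.** If $F\in\mathcal A$ and $F\le F'$, then $F'\in\mathcal A$.
- **A2.** If $F\in\mathcal A$, then some graph $G\le F$ is in $\mathcal A$.
- **A3.** If $F$ merges onto $F'$, then $F\in\mathcal A$ iff $F'\in\mathcal A$.
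- **A4.** For a splitting with earlier elements replaced by $\top$, $F\in\mathcal A$ iff every $F^\alpha\in\mathcal A$.
- **A5.** For eliminable $D$, $F\in\mathcal A$ iff $F/D\in\mathcal A$.

**Lemma 5.** For $k=4,5$, a semantics satisfies L1–L$k$ iff it is $S(\mathcal A,\mathcal B)$ for classes satisfying A1–A$k$. These classes are unique.

*Proof.* Suppose $S$ satisfies the laws. Name the elements of each system by literals on distinct atoms; by L3 the choice is immaterial. Put
$$\mathcal A=\{F:V\in S(F)\},\qquad \mathcal B=\{F:\varnothing\in S(F^*)\}.\tag{2}$$
The conditions for $\mathcal A$ are the laws at $M=V$. Those for $\mathcal B$ are the duals of the laws at $M=\varnothing$.

Given a partial model $M$ of $P$, form $P'$ as follows. In bodies of members of $M$, replace nonmembers by $\bot$. In bodies of nonmembers, replace members by $\top$. Then $P$ reinforces $P'$, so $M\in S(P')$ implies $M\in S(P)$.

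Conversely, let $M\in S(P)$ and take $Q$ from L2. As $M$ is a fixed point of $\Phi_Q$, the conjunctions in $Q$ mention only members of $M$, and the disjunctions mention only nonmembers. Hence $P'$ reinforces $Q$, and $M\in S(P')$.

Now $P'$ is the disjoint union of $P|M$ and $(P^*|M^*)^*$. Splitting it by L4 and renaming apart by L3 gives $S=S(\mathcal A,\mathcal B)$.

For the other direction, A1 gives L1. For L2, choose graphs $G\le P|M$ and $H\le P^*|M^*$ by A2, and take $Q=G\cup H^*$. The remaining laws follow because dualisation and restriction to a fixed point commute, up to equivalence of bodies, with merging, splitting and elimination. For elimination, note that the fully substituted body of a member of $D\setminus M$ is false in $M$. By monotonicity it becomes equivalent to $\bot$ on restriction to $M$.

Finally, both classes contain the empty system by A4, so (2) recovers them from $S(\mathcal A,\mathcal B)$. ∎

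Homomorphisms of graphs preserve signs, edges and marks.

**Lemma 6.** Assume A1–A4. If $h:G\to H$ is a homomorphism and $H\in\mathcal A$, then $G\in\mathcal A$.

*Proof.* In the disjoint union of $G$ and $H$, replace each body $G_x$ by $G_x\wedge H_{h(x)}$. The result merges onto $H$, so it lies in $\mathcal A$. By A1 so does the disjoint union, and by A4 so does $G$. ∎

## 4. Proof of Theorem 1

By Lemma 5, it suffices to show that the classes satisfying A1–A4 are the classes $\operatorname{Der}\Sigma$.

**Each $\operatorname{Der}\Sigma$ satisfies A1–A4.** A1 is immediate. For A2, let $G_v$ be the conjunction of the pairs available to $v$. For A4, restrict a derivation to each part, or concatenate derivations of the parts.

For A3, let $h$ merge $F$ onto $F'$. A derivation of $F'$ pulls back along $h$. Given a derivation of $F$, assign to each $w$ the lexicographically least (block, stage) among its preimages, attained at $v$ say. If $(u,c)$ is available to $v$, then $(h(u),c)$ is available to $w$, because the (block, stage) of $h(u)$ is at most that of $u$. So this is a derivation of $F'$.

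**Every class $\mathcal A$ satisfying A1–A4 has this form.** We adapt Ohlmann's idea [12] of offering a choice from every set of vertices. Let $F\in\mathcal A$, and take a graph $G\le F$ in $\mathcal A$.

Let $\mathcal Z$ be the set of nonempty subsets of $V$ whose members share a sign, each carrying that sign. Define a system $F'$ on $\mathcal Z$ by
$$F'_Z=\bigvee_{v\in Z}B_v,\qquad B_v=\bigwedge\{(Z',c): v\xrightarrow{c}w\text{ in }G\text{ for some }w\in Z'\}.$$

We first show $F'\in\mathcal A$. Let $K$ be the graph on the pairs $(Z,v)$ with $v\in Z\in\mathcal Z$, where $(Z,v)\xrightarrow{c}(Z',w)$ iff $v\xrightarrow{c}w$. By Lemma 6, $K\in\mathcal A$. Give $(Z,v)$ instead the body $F'_Z$, with each $(Z',c)$ replaced by $\bigvee_{w\in Z'}((Z',w),c)$. The resulting system $F''$ satisfies $K\le F''$, as the disjunct indexed by $v$ shows. It merges onto $F'$, so $F'\in\mathcal A$.

By A2, take a graph $H\le F'$ in $\mathcal A$. For each $Z$, choose $f(Z)\in Z$ such that $H_Z$ contains every conjunct of $B_{f(Z)}$. Enumerate the set $V^s$ of vertices of sign $s$ by
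$$Z^s_\alpha=V^s\setminus\{v^s_\beta:\beta<\alpha\},\qquad v^s_\alpha=f(Z^s_\alpha),$$
until it is exhausted at an ordinal $\lambda_s$. Define a schedule by
$$d(\alpha,s,t,c)=\sup\{\beta+1: v^s_\alpha\xrightarrow{c}v^t_\beta\text{ in }G\}.$$
With stages $\rho(v^s_\alpha)=\alpha$, it derives $G$, and hence $F$, in one block.

If $\gamma<d(\alpha,s,t,c)$, then $v^s_\alpha\xrightarrow{c}v^t_\beta$ for some $\beta\ge\gamma$. Since $v^t_\beta\in Z^t_\gamma$, the graph $H$ has the edge $Z^s_\alpha\xrightarrow{c}Z^t_\gamma$. Therefore, in any block of any derivation using this schedule, $v\mapsto Z^{\operatorname{sgn}v}_{\rho(v)}$ is a homomorphism into $H$ from the graph of pairs available within the block. By Lemma 6 that graph lies in $\mathcal A$.

Let $\Sigma$ consist of all schedules obtained in this way. We have shown $\mathcal A\subseteq\operatorname{Der}\Sigma$. The previous paragraph, with A4 and A1, gives the reverse inclusion. ∎

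## 5. Proof of Theorem 2

All constructions in this section preserve finiteness and countability.

For a pattern $T$, a nonempty set $Z$ of vertices of a graph is *$T$-rich* if each vertex of $Z$ starts, inside $Z$, an infinite path of each type in $T$. A graph is *$\Delta$-good* if it has no $T$-rich set with $T\notin\Delta$.

**Lemma 7.** Every $\Delta$-good graph splits into well-ordered blocks, each of which is one of the following:

1. a single vertex without a loop;
2. a graph whose vertices all have sign $s$, where $\{s\}\in\Delta$;
3. a graph whose infinite paths all have types in $T$, where $m\in T\in\Delta$.

Moreover, $F\in\mathcal A_\Delta$ iff $G\le F$ for some $\Delta$-good graph $G$.

*Proof.* Induced subgraphs of good graphs are good. So it suffices to find, in every nonempty good graph, a nonempty successor-closed set of one of the three kinds. We then remove it and repeat transfinitely.

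Let $\tau(v)$ be the set of types of infinite paths from $v$. Choose $v$ with $T=\tau(v)$ minimal, and let $Z$ be the set of vertices reachable from $v$, including $v$. Then $\tau=T$ throughout $Z$.

If $T=\varnothing$, then $Z$ contains a sink, which is a block of kind 1. Otherwise, observe that if every vertex of $Z$ reaches both signs, concatenation produces a path of type $m$. Hence $T\ne\{+,-\}$, so $T$ is a pattern. As $Z$ is $T$-rich, $T\in\Delta$. If $m\in T$, then $Z$ is of kind 3. If $T=\{s\}$, the observation gives a vertex reaching only sign $s$, and its reachable set is of kind 2.

Blocks of kind 1 are derived by firing, and blocks of kind 2 by the mode of $\{s\}$. For $m\in T$, the table shows that an infinite path has its type in $T$ iff infinitely many of its edges are marked in the mode of $T$. So the unmarked edges of a block of kind 3 are well-founded, and their rank function supplies the stages. Thus good graphs lie in $\mathcal A_\Delta$, and so does every system above one.

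Conversely, take a derivation of $F\in\mathcal A_\Delta$, and let $G\le F$ be its graph of available pairs. A firing block has no internal edge. In a block with the mode of $T'\in\Delta$, all infinite paths have types in $T'$. This is immediate for the supporting modes, and holds for the implicative modes because unmarked edges lower the stage. A $T$-rich set intersects the earliest block it meets in a $T$-rich set. Hence $T\subseteq T'$ for some $T'\in\Delta$, and $G$ is good. ∎

In particular, since deleting edges preserves goodness, a graph lies in $\mathcal A_\Delta$ iff it is good.

**Lemma 8.** $\mathcal A_\Delta$ satisfies A1–A5.

*Proof.* Section 4 gives A1–A4. Let $D$ be eliminable in $F$. Every infinite dependency path has infinitely many vertices outside $D$, and deleting those in $D$ preserves its type.

Suppose $G\le F$ is good. We may delete the edges of $G$ that are not dependencies of $F$. Then $G/D\le F/D$. A $T$-rich set of $G/D$, together with the interiors of all paths through $D$ between its members, is $T$-rich in $G$. So $G/D$ is good.

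Conversely, let $H\le F/D$ be good. Form $\widehat F$ from $F$ by adding, for each $u\notin D$, a private copy $D_u$ of $D$. The bodies of $u$ and of the members of $D_u$ refer to $D_u$ in place of $D$. Keep the original $D$ as well. Then $\widehat F$ merges onto $F$.

Call a member of $D_u$ *live* if the $H$-successors of $u$ satisfy its fully substituted body. Define a graph $\widehat G\le\widehat F$ as follows. From $u$, and from each live member of $D_u$, draw edges to those elements of its body that are live or are $H$-successors of $u$. From every other vertex, draw edges to all elements of its body.

Every infinite path of $\widehat G$ meets $V\setminus D$ infinitely often. If it starts in $V\setminus D$, it contracts to a path of $H$ of the same type. So a $T$-rich set of $\widehat G$ meets $V\setminus D$ in a $T$-rich set of $H$. Thus $\widehat G$ is good, $\widehat F\in\mathcal A_\Delta$, and $F\in\mathcal A_\Delta$ by A3. ∎

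For a pattern $T$, define a graph $\Gamma_T$ on the vertices $+$ and $-$. It has a loop at $s$ iff $s\in T$, and both edges between $+$ and $-$ iff $m\in T$. A vertex without edges is discarded. The graph $\Gamma_T$ is $T$-rich and has only paths with types in $T$, so
$$\Gamma_T\in\mathcal A_\Delta\iff T\in\Delta.$$
The fourteen classes are therefore distinct. With Lemmas 5 and 8, the next lemma completes the proof of Theorem 2.

**Lemma 9.** If $\mathcal A$ satisfies A1–A5, then $\mathcal A=\mathcal A_\Delta$, where $\Delta=\{T:\Gamma_T\in\mathcal A\}$.

*Proof.* By Lemma 6, $\Delta$ is a down-set.

*The inclusion $\mathcal A\subseteq\mathcal A_\Delta$.* By A2 and Lemma 7, it suffices to show that if a graph $G\in\mathcal A$ has a $T$-rich set $Z$, then $\Gamma_T\in\mathcal A$.

For each vertex $s$ of $\Gamma_T$, define $Z_s\subseteq Z$ as follows. If $s\in T$, it consists of the vertices starting an infinite path in $Z$ of constant sign $s$. Otherwise it consists of all vertices of $Z$ of sign $s$. By richness, $Z_s$ is nonempty and reachable from every vertex of $Z$.

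For each $x\in Z_s$ and each edge $s\to t$ of $\Gamma_T$, choose a nonempty path from $x$ into $Z_t$. When $t=s$, choose a single edge, which the definition of $Z_s$ permits. Let $H$ consist of the sets $Z_s$ and these paths, with fresh, pairwise disjoint copies of their interiors.

The graph $H$ maps homomorphically to $G$, so $H\in\mathcal A$. The fresh vertices form an eliminable set, since each subdivided path joins opposite signs. After their elimination, the sign map merges the graph onto $\Gamma_T$. Hence $\Gamma_T\in\mathcal A$.

*The inclusion $\mathcal A_\Delta\subseteq\mathcal A$.* By A1 and A4, it suffices to treat the blocks of Lemma 7. A block of kind 1 reduces by A5 to the empty system. A block of kind 2 maps homomorphically to $\Gamma_{\{s\}}$.

Let $B$ be a block of kind 3. For each vertex whose sign is not in $T$, add a copy with the same successors. Then redirect every edge between two vertices of the same sign $s\notin T$ to the copy of its target. The resulting graph $B'$ merges onto $B$.

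Let $D$ be the set of copies. Every edge into $D$ preserves the sign, and an infinite path in $D$ would give a path of $B$ with type outside $T$. So $D$ is eliminable. In $B'/D$, no edge joins two vertices of the same sign $s\notin T$. Hence the sign map is a homomorphism $B'/D\to\Gamma_T$. Lemma 6, A5 and A3 give $B\in\mathcal A$. ∎

## 6. Proof of Theorem 4

An *$\Omega$-ranking* of $M\subseteq V$ is a map $r$ from $M$ to the ordinals such that each $P_v$, for $v\in M$, holds under the following evaluation. An unmarked occurrence of $w$ is true iff $w\in M$ and $r(w)<r(v)$. A marked occurrence is true iff $w\in M$ and $r(w)\le r(v)$.

Let $E$ be foundational. The defining condition gives $E_{<\beta}\subseteq[P+_\Omega E_{<\beta}]$, so the latter set is the closure of $E_{<\beta}$ under firing. Thus $[P+_\Omega E]$ contains $E$ and has an $\Omega$-ranking: alternately fire rules until closure, and add the new members of the next $E_\beta$ at a single rank.

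**Lemma 10.** Let $M,M'$ have $\Omega$-rankings $r,r'$, and let $M\cap{\sim}M'\neq\varnothing$. Suppose that $P$ is symmetric, or that $P$ is locally consistent and $M,M'$ are consistent. Then $M$ contains an infinite sequence $(v_i)$ such that $v_{i+1}$ has a marked occurrence in $P_{v_i}$ and ${\sim}v_{i+1}$ has one in $P_{\sim v_i}$.

*Proof.* Choose $v\in M\cap{\sim}M'$ minimising $(r(v),r'({\sim}v))$ lexicographically. Let $A\subseteq M$ and $B\subseteq M'$ be the sets of literals with a true occurrence in $P_v$ and $P_{\sim v}$, under the respective rankings. Then $A\models P_v$ and $B\models P_{\sim v}$.

Some $w\in A$ has ${\sim}w\in B$. Otherwise $B\subseteq A^*$, contradicting (1) in the symmetric case. In the other case $A\cup B$ would be consistent, contradicting local consistency.

We have $r(w)\le r(v)$ and $r'({\sim}w)\le r'({\sim}v)$. Minimality forces both equalities. So both occurrences are marked, and $w$ is again minimal. Repeat from $w$. ∎

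**3 implies 1.** Let $U$ be the union of the sets $[P+_\Omega E]$ over all foundational extensors $E$. By Lemma 10 and condition 3, $U$ is consistent. The rankings show that $U\subseteq\Phi_P(U)$. Local consistency means that $\Phi_P$ preserves consistency, so its iterates from $U$ increase to a consistent fixed point $U'$.

Let $E_\infty$ be the union of all foundational extensors. Then $E_\infty\cup[P+_\Omega E_\infty]\subseteq U'$, so $E_\infty$ is an extensor. Concatenating the witnessing sequences shows, by monotonicity, that it is foundational.

**1 implies 2.** Symmetric programs are locally consistent.

**2 implies 3.** Suppose there is such a sequence, and let $E$ be its set of terms. For each $v\in E$, choose a term $n(v)$ immediately following an occurrence of $v$. Put $P_v=n(v)$ and $P_{\sim v}={\sim}n(v)$, and mark these occurrences. Give every remaining atom the body $\top$ and its negation the body $\bot$. The program is symmetric and the marker is within $R$. Both $E$ and ${\sim}E$ are supporting extensors, and no extensor contains both. ∎

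## 7. Proof of Corollary 3

### Part (c)

For $U\subseteq\{+,-,m\}$, let $\Delta_U$ be the set of patterns contained in $U$. The vertices of a path of type $t$ form a $\{t\}$-rich set. Hence a graph is $\Delta_U$-good iff all its infinite paths have types in $U$. This gives eight branch-definable classes.

Conversely, suppose $W$ defines $\mathcal A_\Delta$, and put $U=\{t:\{t\}\in\Delta\}$, so that $\Delta\subseteq\Delta_U$. A ray on distinct vertices with type in $U$ is good. So $W$ contains every sign sequence with type in $U$. Thus $\Gamma_T\in\mathcal A_\Delta$ for every pattern $T\subseteq U$, and $\Delta=\Delta_U$. (This uses rays: in part (c), the classes are understood to include countably infinite systems.)

### Part (a)

A fixed point is derivable by firing iff it is the least fixed point. For symmetric programs this fixed point is consistent. So $S[\varnothing,\mathrm{All}]$ is the Kripke–Kleene semantics.

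By the first paragraph of part (c), $F\in\mathcal A_{\mathrm{St}}$ iff some graph $G\le F$ has no infinite positive path. This is equivalent to:

> (†) Every nonempty set $Y$ of positive vertices contains a vertex $v$ with $V\setminus Y\models F_v$.

Indeed, given $G$, choose $v\in Y$ with no successor in $Y$. Conversely, start with all positive vertices in $Y$ and transfinitely remove such vertices $v$, giving each the successor set $V\setminus Y$ current at its removal. Give negative vertices the successor set $V$.

*The well-founded semantics.* The well-founded model [14] is the least set $X$ closed under firing and under adding sets $E$ of negative literals such that $X\cup E\models P_v$ for all $v\in E$. It is reached by iterating these steps, so it has a $\langle\cdot,-\rangle$-ranking. It is consistent by Lemma 10 with $M=M'$.

For a partial model $M$, the condition $P|M\in\mathcal A_{\mathrm{Wf}}$ says that $M$ is reached by such steps. By (1), condition (†) for $P^*|M^*$, with $Y={\sim}E$, says that no such step enlarges $M$. Together these conditions characterise the well-founded model.

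*Partial stable models.* For a set $K$ of atoms, let $\gamma(K)$ be the least set of atoms closed under the positive rules when $\neg q$ is read as $q\notin K$. Let $I$ and $J$ be the sets of atoms in $M$ and $M^*$. For a partial model $M$, condition (†) for $P|M$ says $I=\gamma(J)$, and for $P|M^*$ it says $J=\gamma(I)$. Conversely, these equations with $I\subseteq J$ make $M$ a partial model, by (1). They define the partial stable models [15, 2], and the case $I=J$ gives the stable models.

*Answer sets.* Martin's answer sets are the consistent sets $M$ equal to the least set closed under the rules when a marked $w$ is read as ${\sim}w\notin M$. Following [16], replace each head or unmarked occurrence $w$ by a new atom $a_w$, and each marked occurrence by $\neg a_{\sim w}$. The condition then says exactly that $\{a_w:w\in M\}$ is stable.

### Part (b)

By (a) and symmetry of signs, the three listed semantics have the property. Suppose $S[\Delta,\Theta]$ has it. We test ordinary programs.

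The only partial model of $p\leftarrow\neg p$ is $\varnothing$, so $\{m\}\in\Theta$. Hence $\varnothing$ is accepted for $p\leftarrow\neg q,\ q\leftarrow\neg p$. If $\{m\}\in\Delta$, then $\{p,\neg q\}$ would be accepted too. Therefore $\Delta\subseteq\{\{+\},\{-\}\}$.

For $p\leftarrow p$:

- $\varnothing$ is accepted iff $\{+\},\{-\}\in\Theta$;
- $\{\neg p\}$ is accepted iff $\{-\}\in\Delta\cap\Theta$;
- $\{p\}$ is accepted iff $\{+\}\in\Delta\cap\Theta$.

Exactly one case holds.

In the first case $\Delta=\varnothing$. So the model of $p\leftarrow p\wedge\neg q,\ q\leftarrow q\vee\neg p$ must be its least fixed point $\varnothing$. The rules for $p$ and $\neg q$ form $\Gamma_{\{+,-,m\}}$, which forces $\Theta=\mathrm{All}$.

In the second case $\{+\}\notin\Theta$. The program $p\leftarrow p\vee\neg p$ has partial models $\{p\}$ and $\varnothing$, and the former is rejected. So some $\Theta$-good graph lies below this program. It has no loop at $p$, so it contains $\Gamma_{\{-,m\}}$. Hence $\Theta=\mathrm{St}$. Now $\varnothing$ is accepted for $p\leftarrow p\vee\neg q,\ q\leftarrow\neg p$, and $\{p,\neg q\}$ would also be accepted if $\{+\}\in\Delta$. Thus $\Delta=\mathrm{Wf}$.

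The third case is the mirror image of the second. ∎
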